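\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\ov#1{\overline{#1}}
\def\la{\lambda}
\def\si{\sigma}
\def\vr{\varrho}
\def\ze{\zeta}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\C{\mathbb C}
\def\bE{\mathbb E}
\def\bF{\mathbb F}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\BL{\mathbb{BL}}
\def\id{\textnormal{id}}
\def\nd{\textnormal{d}}
\def\nod{\textnormal{nd}}
\def\eset{\emptyset}
\def\bu{\bullet}

\begin{document}

\title{Blowdowns of the Real Deligne-Mumford Spaces\\ via the Universal Curve}
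\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Chen and Zinger that presents the moduli space
$\R\ov\cM_{0,\ell+1}$ of real rational curves with conjugate marked points as an iterated
real, complex, and augmented blowup of $\R\ov\cM_{0,\ell}\times\C\P^1$,
including all its claims on the distinguished submanifolds.
We view each intermediate space as the universal curve with some tails contracted
and the remaining real nodes replaced by circles.
All three blowups then come from the equation $xy=t$ of a node.
The real and augmented ones correspond to the two small resolutions of the cone $\{xy\in\R\}$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Much of what is known about the topology of the Deligne-Mumford space $\ov\cM_{\ell}$
of stable rational curves rests on Keel's presentation~\cite{Keel} of $\ov\cM_{\ell+1}$
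as an iterated blowup of $\ov\cM_{\ell}\times\ov\cM_4$.
The real forms of these spaces are less well understood.
The cohomology computation of~\cite{EHKR} concerns curves all of whose marked points are real,
and the recent results of~\cite{KR} require at least one real marked point.
For curves with conjugate pairs only, Chen and Zinger~\cite{CZ} found an analogue
of Keel's presentation; it is the geometric input for the computation of
the rational cohomology in~\cite{CGZ}.
We give a short proof of their result, Theorem~\ref{R_thm} below.
Its complex counterpart, Theorem~\ref{C_thm}, is obtained along the way.

The proof in~\cite{CZ}, the only one we know of, builds full systems of cross-ratio coordinates
from dual trees.
It then recognizes each type of blowup by a separate criterion,
and the real blowup requires an additional calculus of ``pre-charts".
We instead work fiber by fiber, with unspecified coordinates on the base.
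One cross ratio gives a chart at a smooth point of a fiber, and two give a chart at a node.
Every blowup in the sequence is locally the union of one chart of each kind,
and its type is read off from the action of the conjugation on the node.
The only results on the moduli spaces that we quote are the classical facts
\ref{M1_it}--\ref{M3_it} in Section~\ref{univ_subs}.

The quotient spaces, both theorems, the notion of augmented blowup,
and the use of cross ratios to exhibit the blowups are due to~\cite{CZ}.
The description of the blowup loci as sections over boundary divisors goes back to~\cite{Keel}.
Contracting rational tails in families is a standard operation; see \cite{Hassett,Smyth,BB}.
The resolution of the fiber square of the universal curve in Section~\ref{Rstr_subs} is
Knudsen's stabilization~\cite{Knudsen}, whose local equations appear in \cite[Chapter~X]{ACG};
we rederive what we need of~it.
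The two small resolutions of a quadric cone are familiar from~\cite{Atiyah}.
Related local forms, for the morphism dropping a real marked point, appear in~\cite{Zernik}.

\subsection{The complex case}
\label{Cintro_subs}

Let $\ell\ge3$ and $[\ell]=\{1,\ldots,\ell\}$.
For $\vr\subset[\ell]$, we write $\vr^c$ for its complement.
Let $D_{\ell;\vr}\subset\ov\cM_{\ell}$ be the set of curves $\cC$ that are unions of
two connected subcurves $\cC_{\vr}'$ and $\cC_{\vr}''$, which meet at a node $\nod_{\vr}(\cC)$
and carry the marked points $z_i$ with $i\in\vr$ and $i\in\vr^c$, respectively.
Every node of $\cC$ is $\nod_{\vr}(\cC)$ for exactly one element $\vr$ of
$$\cA_{\ell}=\big\{\vr\subset[\ell]:|\vr\cap[3]|\ge2,~|\vr^c|\ge2\big\},$$
which we call its \textsf{index}.
The subcurves $\cC_{\vr}''$ with $\vr\in\cA_{\ell}$ are the \textsf{tails} of $\cC$.
Exactly one irreducible component of $\cC$, the \textsf{root}, is contained in no tail.
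Two tails are either nested or disjoint, and
\begin{equation}\label{nest_e}
\cC_{\vr'}''\subset\cC_{\vr}''\quad\Longleftrightarrow\quad\vr\subset\vr'.
\end{equation}
Fix a total order $<$ on $\{0\}\sqcup\cA_{\ell}$ which starts with $0$ and
refines the inclusion of subsets.
The predecessor of $\vr$ is denoted by $\vr-1$ and the last element by $\vr_{\max}$.

The morphism
$$f:\cU\equiv\ov\cM_{\ell+1}\lra M\equiv\ov\cM_{\ell}$$
dropping $z_{\ell+1}$ is the universal curve.
For $\vr\in\cA_{\ell}$, the divisors $D_{\ell+1;\vr}$ and $D_{\ell+1;\vr\cup\{\ell+1\}}$
are swept out by the subcurves $\cC_{\vr}''$ and $\cC_{\vr}'$ of its fibers, respectively.
For $\vr^*\in\{0\}\sqcup\cA_{\ell}$, let
$$q_{\vr^*}:\cU\lra X_{\vr^*}$$
be the quotient map that collapses each tail $\cC_{\vr}''$ with $\vr>\vr^*$ to a point.
This equivalence relation is closed, and so $X_{\vr^*}$ is compact and Hausdorff.
For $\vr^*\neq0$, there is an induced map $\pi_{\vr^*}:X_{\vr^*}\to X_{\vr^*-1}$.

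\subsection{The real case}
\label{Rintro_subs}

Let $\ell\ge2$.
We identify $[\ell^{\pm}]=\{1^+,1^-,\ldots,\ell^+,\ell^-\}$ with $[2\ell]$ in the order listed
and use a bar for the involution $i^{\pm}\mapsto i^{\mp}$.
Section~\ref{Cintro_subs} provides an ordered set $\cA_{\ell}^{\pm}\equiv\cA_{2\ell}$
and a universal curve $f:\cU\to M\equiv\ov\cM_{2\ell}$.
Reversing the complex structure of a curve and exchanging each $z_i$ with $z_{\ov{i}}$
defines anti-holomorphic involutions on $M$ and $\cU$.
We denote all such involutions by $\si$.
The moduli space of real curves,
$$B\equiv\R\ov\cM_{0,\ell}\subset M,$$
is the fixed locus of $\si$, and $\si$ acts on each fiber of $\cU|_B$ as its real structure.
In the real case, $D_{\ell;\vr}$ means the intersection of $B$ with the divisor $D_{2\ell;\vr}$.
We abbreviate the indices $(\ell+1)^{\pm}$ as~$\pm$.

Dropping $z_{\ell+1}^-$ gives a smooth map
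$$g:\wt{B}\equiv\R\ov\cM_{0,\ell+1}\lra\cU$$
with values in $\cU|_B$.
The preimage under $g$ of the union of the tails $\cC_{\vr}''$ is
$$\wt{D}_{\vr}''=D_{\ell+1;\vr}\cup D_{\ell+1;\vr\cup\{-\}}.$$
For $\vr^*\in\{0\}\sqcup\cA_{\ell}^{\pm}$, let
$$q_{\vr^*}:\wt{B}\lra X_{\vr^*}$$
be the quotient map that collapses each fiber $g^{-1}(\cC_{\vr}'')$ of
$\wt{D}_{\vr}''\to D_{\ell;\vr}$ with $\vr>\vr^*$ to a point.
As before, the quotients are compact and Hausdorff, and there are induced maps
$\pi_{\vr^*}:X_{\vr^*}\to X_{\vr^*-1}$.
In both cases, we denote the projection of $X_{\vr^*}$ to its base, $M$ or $B$, by $f$ as well.

\section{Main statements}
\label{thm_sec}

We follow the terminology of~\cite{CZ}.
Two submanifolds \textsf{intersect cleanly} if their intersection is a submanifold whose
tangent spaces are the intersections of theirs.
Let $\pi:\wt{X}\to X$ be a smooth map and $R$ be a commutative ring with unity.
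Compact submanifolds $\wt{Y}'\subset\wt{X}$ and $Y'\subset X$ are \textsf{$(\pi,R)$-related} if
$\pi_*[\wt{Y}']=[Y']$ in $H_*(X;R)$; they must be oriented unless $R$ has characteristic~2.
If $\pi$ is a blowup along $Y$ with exceptional locus $\bE$, they are \textsf{$\pi$-equivalent} if
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item $Y'$ intersects $Y$ cleanly and $\wt{Y}'$ intersects $\bE$ cleanly;
\item $\pi$ maps $\wt{Y}'$ bijectively onto $Y'$, and
$T\wt{Y}'\cap\ker\nd(\pi|_{\bE})=0$ along $\wt{Y}'\cap\bE$.
\end{enumerate}

\subsection{The complex case}
\label{Cthm_subs}

Let $\wt\cA_{\ell}$ consist of $\cA_{\ell}$ and the sets $[\ell]-\{i\}$.
For $\vr\in\wt\cA_{\ell}$, put
$$Y_{\vr^*;\vr}^0=q_{\vr^*}\big(D_{\ell+1;\vr}\big),\qquad
Y_{\vr^*;\vr}^+=q_{\vr^*}\big(D_{\ell+1;\vr\cup\{\ell+1\}}\big).$$

\begin{thm}[{\cite[Theorem~2.1]{CZ}}]\label{C_thm}
Let $\ell\ge3$ and $\vr^*\in\{0\}\sqcup\cA_{\ell}$.
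\begin{enumerate}[label=($\C\arabic*$),leftmargin=*]

\item\label{C1_it} There is a complex structure on $X_{\vr^*}$ for which $q_{\vr^*}$ is holomorphic
and every $Y_{\vr^*;\vr}^{\bu}$, with $\vr\in\wt\cA_{\ell}$ and $\bu=+,0$, is a complex submanifold.

\item\label{C2_it} For $\vr^*\neq0$, $\pi_{\vr^*}$ is the holomorphic blowup along
$Y_{\vr^*-1;\vr^*}^0$. Its exceptional divisor is $Y_{\vr^*;\vr^*}^0$.

\item\label{C3_it} For $\vr^*\neq0$, the submanifolds $Y_{\vr^*;\vr}^{\bu}$ and $Y_{\vr^*-1;\vr}^{\bu}$
are $(\pi_{\vr^*},\Z)$-related if $(\vr,\bu)\neq(\vr^*,0)$.
They are $\pi_{\vr^*}$-equivalent if $\bu=0$, $\vr\in\cA_{\ell}$, and $\vr>\vr^*$.

\end{enumerate}
\end{thm}

\subsection{The real case}
\label{Rthm_subs}

The elements $\vr\in\cA_{\ell}^{\pm}$ with $D_{\ell;\vr}\neq\eset$ form the disjoint union
$\cA_{\ell}^{\R}$ of the sets
\begin{gather*}
\cA_{\ell}^H=\{\vr:\ov\vr=\vr\},\qquad \cA_{\ell}^E=\{\vr:\ov\vr=\vr^c\},\qquad
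\cA_{\ell;1}^D=\{\vr:\ov\vr\subsetneq\vr^c\},\\
\cA_{\ell;2}^D=\{\ov\vr^c:\vr\in\cA_{\ell;1}^D\},\qquad
\cA_{\ell;3}^D=\{\vr:\ov\vr\supsetneq\vr^c\}-\cA_{\ell;2}^D.
\end{gather*}
We say that $\vr$ and the node $\nod_{\vr}$ are of \textsf{type} $H$, $E$, or $D$ accordingly.
Nodes of the first two types are real;
$\si$ preserves the two branches in type $H$ and exchanges them in type~$E$.
A node of type $D$ is not real.
The index of its conjugate is $\ov\vr^c$ if $\vr\in\cA_{\ell;1}^D\cup\cA_{\ell;2}^D$
and $\ov\vr$ if $\vr\in\cA_{\ell;3}^D$.

Let $\wt\cA_{\ell}^{\R}$ consist of $\cA_{\ell}^{\R}$ and the sets $[\ell^{\pm}]-\{i\}$.
For $\vr\in\wt\cA_{\ell}^{\R}$ and $\bu=+,0,-$, put
$$\wt{D}_{\vr}^{\bu}=D_{\ell+1;\vr\cup J}\subset\wt{B},\qquad
Y_{\vr^*;\vr}^{\bu}=q_{\vr^*}\big(\wt{D}_{\vr}^{\bu}\big)\subset X_{\vr^*},$$
where $J\subset\{+,-\}$ is given by
$$\begin{array}{l|ccc}
&\bu=+&\bu=0&\bu=-\\ \hline
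\vr\in\cA_{\ell}^H&\{+,-\}&\eset&\eset\\
\vr\in\cA_{\ell}^E\cup\cA_{\ell;1}^D&\{+\}&\eset&\{-\}\\
\hbox{all other }\vr&\{+,-\}&\{-\}&\{-\}
\end{array}$$
For $\vr\in\cA_{\ell}^{\R}$, we have $\wt{D}_{\vr}''=\wt{D}_{\vr}^0\cup\wt{D}_{\vr}^-$.

\begin{thm}[{\cite[Theorem~2.2]{CZ}}]\label{R_thm}
Let $\ell\ge2$ and $\vr^*\in\{0\}\sqcup\cA_{\ell}^{\pm}$.
\begin{enumerate}[label=($\R\arabic*$),leftmargin=*]

\item\label{R1_it} There is a smooth structure on $X_{\vr^*}$ for which $q_{\vr^*}$ is smooth
and every $Y_{\vr^*;\vr}^{\bu}$, with $\vr\in\wt\cA_{\ell}^{\R}$ and $\bu=+,0,-$, is a submanifold.

\item\label{R2_it} For $\vr^*\in\cA_{\ell}^{\R}$, $\pi_{\vr^*}$ is a blowup along
$Y_{\vr^*-1;\vr^*}^0$ with exceptional locus $Y_{\vr^*;\vr^*}^0\cup Y_{\vr^*;\vr^*}^-$.
It is real, complex, or 1-augmented if $\vr^*$ is of type $H$, $D$, or $E$, respectively.
For $\vr^*\in\cA_{\ell;1}^D$, the submanifold $Y_{\vr^*;\ov{\vr^*}^c}^0$ is a section of
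$\pi_{\vr^*}:Y_{\vr^*;\vr^*}^0\to Y_{\vr^*-1;\vr^*}^0$.

\item\label{R3_it} Let $\vr^*\in\cA_{\ell}^{\R}$ and $(\vr,\bu)$ be any pair as in~\ref{R1_it}
other than
\begin{equation}\label{excl_e}
(\vr^*,0),\quad(\vr^*,-),\quad
(\ov{\vr^*}^c,+)~\hbox{if}~\vr^*\in\cA_{\ell;1}^D,\quad
(\ov{\vr^*}^c,-)~\hbox{if}~\vr^*\in\cA_{\ell;2}^D.
\end{equation}
Then $Y_{\vr^*;\vr}^{\bu}$ and $Y_{\vr^*-1;\vr}^{\bu}$ are $(\pi_{\vr^*},R)$-related
for every $R$ of characteristic~2, and $(\pi_{\vr^*},\Z)$-related if $\vr\notin\cA_{\ell}^H$.
They are $\pi_{\vr^*}$-equivalent if $\bu=0$, $\vr\in\cA_{\ell}^{\R}$, and $\vr>\vr^*$.

\end{enumerate}
\end{thm}

The proof also identifies $X_0$ with $B\times\C\P^1$ and $X_{\vr_{\max}}$ with $\wt{B}$
as smooth manifolds.
The maps $\pi_{\vr^*}$ with $\vr^*\notin\cA_{\ell}^{\R}$ are diffeomorphisms.

\section{Blowups: the local models}
\label{blowup_sec}

Let $\star$ be one of $D,H,E$.
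Put $\bF=\C$ if $\star=D$ and $\bF=\R$ otherwise.
Define
\begin{align*}
N^D&=\big\{(x,y)\in\C^2\big\},\\
N^H&=\big\{(L,x,y):L\subset\C~\hbox{is a real line through}~0,~x,\ov{y}\in L\big\},\\
N^E&=\big\{([r_0,r_1],x,y)\in\R\P^1\times\C^2:r_1x=r_0\ov{y}\big\}.
\end{align*}
The \textsf{core} $\{x=y=0\}$ of $N^{\star}$ is a point in the first case and a circle in the others.
The product $xy$ is real exactly when the vectors $x,\ov{y}\in\R^2$ are linearly dependent.
The manifolds $N^H$ and $N^E$ resolve this cone by recording a line containing the two vectors
and a linear relation between them, respectively.

In all three cases, $(t,w)=(xy,1/y)$ is a diffeomorphism from $\{y\neq0\}\subset N^{\star}$
onto $\bF\times\C^*$.
Gluing by it, we obtain a manifold and a smooth map
\begin{equation}\label{model_e}
\beta:\BL^{\star}\equiv(\bF\times\C)\cup N^{\star}\lra\bF\times\C,\qquad
\beta=\begin{cases}(t,tw)&\hbox{on}~\bF\times\C;\\ (xy,x)&\hbox{on}~N^{\star}.\end{cases}
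\end{equation}
The map $\beta$ is proper, since it is proper on $\{|w|\le1\}$ and on $\{|y|\le1\}$.

These are the blowups at the origin used in \cite[Section~3]{CZ}.
For $\star=D$, the lines $[1,w]$ and $[y,1]$ identify $\BL^D$ with
the tautological line bundle over $\C\P^1$, i.e.~with the \textsf{complex} blowup.
For $\star=H$, the lines $[1,w]$ and $[\xi y,\xi]$ in $\R\times\C$, where $L=\R\xi$, identify $\BL^H$ with
the tautological line bundle over $\R\P^2$, i.e.~with the \textsf{real} blowup.
For $\star=E$, \eqref{model_e} is the definition of the \textsf{1-augmented} blowup of $\R^3$.
In the notation of \cite[Section~3.2]{CZ}, $\R\times\C$ is $\gamma^1_{3;1}$ and
$N^E$ is $\gamma^2_{3;1}$, with $(v_{0j})_j=x$ and $(v_{1j})_j=\ov{y}$.

A \textsf{chart for} a closed submanifold $Y\subset X$ is a chart
$(t,x,s):U\to\bF\times\C\times\R^m$ in which $Y$ is $\{t=x=0\}$.
Two such charts are \textsf{compatible} if, on their overlap,
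\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item for $\star=D$: $(t',x')$ is the product of a smooth complex $2\times2$ matrix function and $(t,x)$;
\item for $\star=E$: $t'=h_1t$ and $x'=h_2x+h_3t$, where $h_1,h_2,h_3$ are smooth and
$h_2$ takes values in the conformal linear automorphisms of $\R^2=\C$.
\end{enumerate}
For $\star=H$, there is no condition.
A map $\pi:\wt{X}\to X$ is a \textsf{blowup along $Y$} of the given type if it is a diffeomorphism
over $X-Y$ and $Y$ is covered by compatible charts over which $\pi$ is isomorphic to
$\beta\times\id_{\R^m}$.
Its \textsf{exceptional locus} is $\pi^{-1}(Y)$.
These properties characterize the blowup that is glued from the same charts in~\cite{CZ}:
local isomorphisms over $X$ agree on the dense preimage of $X-Y$ and thus patch together.
For $\star=D$ and holomorphic data, we obtain the holomorphic blowup.

\begin{lmm}\label{recog_lmm}
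Let $\pi:\wt{X}\to X$ be a continuous map between compact manifolds and
$(t,x,s)$ be a chart centered at $p\in X$.
Suppose $\Phi$ is a local diffeomorphism from a neighborhood of $\pi^{-1}(p)$ to $\BL^{\star}\times\R^m$
which lifts $(t,x,s)\circ\pi$ and maps $\pi^{-1}(p)$ bijectively onto $\beta^{-1}(0)\times0$.
Then $\Phi$ identifies $\pi$ with $\beta\times\id$ over a neighborhood of $p$.
\end{lmm}

\begin{proof}
Being injective on the compact set $\pi^{-1}(p)$, the local diffeomorphism $\Phi$ is injective on
an open neighborhood $V$ of it.
Since $\pi$ and $\beta\times\id$ are proper, the preimages under them of a small neighborhood of $p$
lie in $V$ and $\Phi(V)$, respectively.
\end{proof}

\begin{lmm}\label{equiv_lmm}
Let $\pi:\wt{X}\to X$ be a blowup along $Y$ with exceptional locus $\bE$, $f:X\to B$ be a smooth map,
$\wt\ze$ be a smooth section of $f\circ\pi$, and $\ze=\pi\circ\wt\ze$.
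Let $D,D'\subset B$ be compact submanifolds that intersect cleanly.
Suppose $\bE$ is a submanifold near $\wt\ze(B)$ and either $Y=\ze(D)$ or $Y\cap\ze(B)=\eset$.
Then $\wt\ze(D')$ and $\ze(D')$ are $\pi$-equivalent.
\end{lmm}

\begin{proof}
Sections are embeddings, so $\pi$ maps $\wt\ze(D')$ diffeomorphically onto $\ze(D')$.
It remains to check cleanness when $Y=\ze(D)$.
For $Y$ and $\ze(D')$, it is the hypothesis on $D$ and $D'$.
Upstairs, $\bE\cap\wt\ze(D')=\wt\ze(D\cap D')$.
If $\xi\in TD'$ and $\nd\wt\ze(\xi)\in T\bE$, then $\xi\in TD$, because $f(\pi(\bE))\subset D$.
Thus, $\xi\in T(D\cap D')$.
\end{proof}

\section{The complex quotient sequence}
\label{C_sec}

\subsection{The structure of the universal curve}
\label{univ_subs}

A \textsf{special point} of a curve is a marked point or a node.
We use the following facts from~\cite{Knudsen}; see also \cite[Chapters~X--XII]{ACG}.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]

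\item\label{M1_it} The space $M=\ov\cM_{\ell}$ is a compact complex manifold of dimension $\ell-3$,
and the forgetful morphisms are holomorphic.
The subspaces $D_{\ell;\vr}\approx\ov\cM_{|\vr|+1}\times\ov\cM_{|\vr^c|+1}$ with $\vr\in\cA_{\ell}$
are smooth divisors with normal crossings.

\item\label{M2_it} The morphism $f:\cU=\ov\cM_{\ell+1}\to M$ is the universal curve,
with the marked points $z_i$ as holomorphic sections.
A point $z\in\cC$ represents $\cC$ with $z_{\ell+1}=z$ if $z$ is not special.
Otherwise, it represents $\cC$ with a sphere carrying $z_{\ell+1}$ inserted at~$z$.

\item\label{M3_it} The map $f$ is a submersion away from the nodes.
There are holomorphic charts $(x_0,y_0,s_0)$ at $\nod_{\vr}(\cC)$ and $(t_0,s_0)$ at $\cC$ in which
$f$ is given by $t_0=x_0y_0$, the divisor $D_{\ell;\vr}$ is $\{t_0=0\}$,
and the subcurves $\cC_{\vr}''$ and $\cC_{\vr}'$ sweep out $\{x_0=0\}$ and $\{y_0=0\}$.

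\end{enumerate}
We also use that an injective holomorphic map between complex manifolds of equal dimension
is an open embedding \cite[p19]{GH}.
A \textsf{unit} is a nowhere zero holomorphic function.

A curve $\cC$ \textsf{projects} to each irreducible component $v$ by contracting the branches
attached to~$v$.
For distinct $i,j,k\in[\ell]$, there is a unique component $\cC_{ijk}$ to which
$z_i,z_j,z_k$ have distinct projections.
By stability, every component is of this form.
For $\cC\in D_{\ell;\vr}$,
\begin{equation}\label{median_e}
\cC_{ijk}\subset\cC_{\vr}'\quad\Longleftrightarrow\quad\big|\{i,j,k\}\cap\vr\big|\ge2.
\end{equation}
Retaining only $z_i,z_j,z_k,z_{\ell+1}$ defines the cross ratio
$$x_{ijk}:\cU\lra\ov\cM_4=\C\P^1.$$
On a fiber $\cC$, it is the projection to $\cC_{ijk}$ followed by the isomorphism that takes
the images of $z_i,z_j,z_k$ to $\infty,0,1$.

More generally, let $a,b,c$ be holomorphic sections of $f$ near $\cC$ with distinct projections
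to a component $v=\cC_{ijk}$.
Over a neighborhood of $\cC$, compose $x_{ijk}$ with the holomorphic family of M\"obius transformations
that takes its values on $a,b,c$ to $\infty,0,1$, and call the result $x_{abc}$.
This normalization determines $x_{abc}$ on the smooth fibers, which are dense.
Thus, it does not depend on $i,j,k$, and it equals $x_{i'j'k'}$ if $(a,b,c)=(z_{i'},z_{j'},z_{k'})$.
In particular, any two of these functions for the same component $v$ differ by
a holomorphic family of M\"obius transformations near~$\cC$.

Let $n=\nod_{\vr}(\cC)$ join the components $v\subset\cC_{\vr}'$ and $v'\subset\cC_{\vr}''$.
A \textsf{frame} at $n$ is a quadruple $(a,b,c,d)$ of holomorphic sections near $\cC$ such that
$a,c,n$ have distinct projections to $v$ and $b,d,n$ have distinct projections to $v'$.
By stability, any $a=z_i$ and $b=z_j$ with $i\in\vr$ and $j\in\vr^c$ can be completed to
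a frame of marked points.
A frame determines functions
$$x=x_{abc},\qquad y=x_{bad},\qquad t=x\circ d;$$
the last one is a function on the base.

\begin{lmm}\label{node_lmm}
We have $xy=t$ near $n$, and $x=t/y$ wherever $y\neq0$.
Near $n$ and $\cC$, the functions $x,y,t$ are unit multiples of $x_0,y_0,t_0$.
If $(t,s)$ is a holomorphic chart at $\cC$, then $(x,y,s)$ is a holomorphic chart at $n$.
\end{lmm}

\begin{proof}
On a smooth fiber, $xy$ has no zeros or poles and equals $t$ at $d$.
The first claim follows by continuity.
By~\eqref{median_e}, $x$ is constant on the tail of index $\vr$ of each nearby curve in $D_{\ell;\vr}$.
This tail meets $b$, so the constant is 0.
Thus, $x_0$ divides $x$.
The quotient is nonzero at $n$, because $x|_v$ is an isomorphism.
The same applies to $y$, and hence to $t=xy$.
The last claim follows, since $s$ and $s_0$ both restrict to charts on $D_{\ell;\vr}$.
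\end{proof}

\subsection{Charts and submanifolds for $X_{\vr^*}$}
\label{charts_subs}

Fix $\vr^*$ and write $q:\cU\to X$ for $q_{\vr^*}$.
A component or node of $\cC$ \textsf{survives} if it is not contained in a collapsed tail.
By~\eqref{nest_e}, $\nod_{\vr}(\cC)$ survives if and only if $\vr\le\vr^*$.
The same holds for the component of $\cC_{\vr}''$ through this node.
The fiber of $X$ over $\cC$ is the connected subcurve $\wh\cC\subset\cC$ formed by the surviving components.
The map $q$ retracts $\cC$ onto $\wh\cC$, and the nodes of $\wh\cC$ are the surviving nodes.

Let $X^{\circ}\subset X$ be the complement of the compact set of all surviving nodes.
Define
$$\ze_j=q\circ z_j:M\lra X^{\circ},\qquad Z=\bigcup_j\ze_j(M).$$
The open sets $X^{\circ}$ and $X-Z$ cover $X$.
Every tail contains a marked point, so $q$ is a homeomorphism over $X-Z$.
Each point of $X^{\circ}$ lies on a unique surviving component of its fiber $\wh\cC$.
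Let $V_{ijk}\subset X^{\circ}$ be the set of points for which this component is $\cC_{ijk}$.

\begin{prp}\label{charts_prp}
The sets $V_{ijk}$ are open.
There is a complex structure on $X$ such that $q$ is holomorphic, $q$ is biholomorphic over $X-Z$,
and each map
$$(f,x_{ijk}):V_{ijk}\lra M\times\C\P^1$$
is a holomorphic open embedding.
\end{prp}

\begin{proof}
By~\eqref{median_e}, the set $W\subset M$ of curves on which $\cC_{ijk}$ survives is the complement of
a union of boundary divisors.
Over $W$, $x_{ijk}$ is constant on the collapsed tails.
We thus obtain a proper continuous surjection
$$\phi=(f,x_{ijk}):X|_W\lra W\times\C\P^1.$$
The image $K$ of the surviving nodes is closed.
On each fiber, $\phi$ is the projection of $\wh\cC$ to $\cC_{ijk}$.
Thus, $V_{ijk}$ is the preimage of the complement of $K$, and $\phi$ is injective on it.
Since $\phi$ is closed, it is a homeomorphism between these two open sets.

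Two such charts differ on their overlap by a holomorphic family of M\"obius transformations,
as they correspond to the same component there.
They thus make $X^{\circ}$ a complex manifold, over which $q$ is holomorphic.
Over $X^{\circ}-Z$, $q$ is also injective and hence biholomorphic.
Therefore, this structure agrees with the one that $X-Z$ inherits from $\cU$.
\end{proof}

In particular, $f$ is a submersion on $X^{\circ}$.
If $\vr^*=0$, only the root survives, and $X=V_{123}=M\times\C\P^1$.
If $\vr^*=\vr_{\max}$, $q$ is biholomorphic.

Let $\cR\subset\cA_{\ell}$ and $D\subset M$ be a compact smooth submanifold
contained in $D_{\ell;\vr}$ for all $\vr\in\cR$.
The nodes with indices in $\cR$ cut each $\cC\in D$ into connected subcurves.
We \textsf{label} the one containing the root by~0, and each of the others by
the index of the node through which it is attached toward the root.
The subcurves with a given label sweep out a \textsf{piece} $P\subset\cU|_D$.
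It is compact, being the intersection of $\cU|_D$ with boundary divisors.

\begin{lmm}\label{piece_lmm}
Let $P$ be the piece with label $\tau$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{small_it} If $\tau>\vr^*$, then $q(P)=\ze_j(D)$ for every $j\in\tau^c$.
\item\label{large_it} If $\tau\le\vr^*$, then $q(P)\cap X^{\circ}$ is open in the submanifold
$X^{\circ}|_D$ of $X^{\circ}$.
In particular, it meets each $\ze_j(M)$ in a submanifold of real codimension~2.
\end{enumerate}
\end{lmm}

\begin{proof}
In the first case, $P\cap\cC$ and $z_j$ lie in the collapsed tail $\cC_{\tau}''$.
In the second case, the component of $P\cap\cC$ nearest to the root survives,
and so $q(P\cap\cC)$ is the union of the surviving components of $P\cap\cC$.
Every surviving component belongs to exactly one piece, and its label is at most $\vr^*$.
Thus, the sets $q(P)\cap X^{\circ}$ with $\tau\le\vr^*$ partition $X^{\circ}|_D$ into finitely many
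closed subsets, each of which must then be open.
\end{proof}

\subsection{Proof of Theorem~\ref{C_thm}}
\label{Cpf_subs}

\ref{C1_it}
If $\vr=[\ell]-\{i\}$, then $Y_{\vr^*;\vr}^0=\ze_i(M)$ and $Y_{\vr^*;\vr}^+=\eset$.
If $\vr\in\cA_{\ell}$, take $\cR=\{\vr\}$ and $D=D_{\ell;\vr}$.
The sets $Y_{\vr^*;\vr}^+$ and $Y_{\vr^*;\vr}^0$ are the images of the pieces $P$ with labels $0$ and~$\vr$.
In case~\ref{small_it} of Lemma~\ref{piece_lmm}, $q(P)$ is a section over $D$.
In case~\ref{large_it}, it is a complex submanifold in $X^{\circ}$ by the lemma,
and in $X-Z$ because $P$ is a smooth divisor.

\ref{C2_it}
Write $\pi=\pi_{\vr^*}$, $Y=Y_{\vr^*-1;\vr^*}^0$, and $\bE=Y_{\vr^*;\vr^*}^0$.
Let $p$ be the point of $Y$ over $\cC\in D_{\ell;\vr^*}$.
Take a frame at $n=\nod_{\vr^*}(\cC)$, with $v,v',x,y,t$ as in Section~\ref{univ_subs}.
The component $v$ survives in both quotients.
The only component of $\cC_{\vr^*}''$ that survives in $X_{\vr^*}$ is $v'$,
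and $n$ is the only surviving node on it.
Thus, $\pi^{-1}(p)=v'$, $\pi^{-1}(Y)=\bE$, and $\pi$ is injective off~$\bE$.
Proposition~\ref{charts_prp} and Lemma~\ref{node_lmm} give the following.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]

\item\label{B1_it} The map $\pi$ is a local isomorphism off $\bE$.
Indeed, a point off $\bE$ either lies in a chart $V_{ijk}$ for both quotients,
or is at a node that survives in both.
In the first case, $\pi$ is the identity in these charts.
In the second, both quotient maps are local isomorphisms.

\item\label{B2_it} The map $(f,x)$ is a chart at $p\in X_{\vr^*-1}^{\circ}$, in which $Y=\{t=x=0\}$.

\item\label{B3_it} With $w=1/y$, the map $(f,w)$ is a chart around $v'-\{n\}\subset X_{\vr^*}^{\circ}$.
It takes $v'-\{n\}$ onto $\{\cC\}\times\C$, and $x\circ\pi=tw$ in it.

\end{enumerate}
Complete $t$ to a chart $(t,s)$ centered at $\cC$.
Since $n\notin Z$, $(x,y,s)$ is a chart on $X_{\vr^*}$ at $n$.
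The charts $(t,w,s)$ and $(x,y,s)$ are related by the gluing map of $\BL^D$ and so combine into
a holomorphic map $\Phi$ as in Lemma~\ref{recog_lmm}.
This proves the claim.

\ref{C3_it}
The claim is clear for $\vr=[\ell]-\{i\}$.
For any other $(\vr,\bu)\neq(\vr^*,0)$, the label of the corresponding piece $P$ is not $\vr^*$.
The same case of Lemma~\ref{piece_lmm} then applies to $X_{\vr^*}$ and $X_{\vr^*-1}$.
In case~\ref{small_it}, both images are sections over $D_{\ell;\vr}$, and $\pi$ identifies them.
In case~\ref{large_it}, $P$ maps with degree one onto both images,
since it does so biholomorphically off $Z$.
This gives $\pi_*[Y_{\vr^*;\vr}^{\bu}]=[Y_{\vr^*-1;\vr}^{\bu}]$.

If $\vr>\vr^*$ and $j\in\vr^c$, then $Y_{\vr^*;\vr}^0$ and $Y_{\vr^*-1;\vr}^0$ are the images of
$D_{\ell;\vr}$ under the respective sections $\ze_j$.
We have $Y=\ze_j(D_{\ell;\vr^*})$ if $j\notin\vr^*$.
If $j\in\vr^*$, then $Y\cap\ze_j(M)=\eset$, since the preimage of $Y$ in $\cU$
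is the union of the tails $\cC_{\vr^*}''$.
Lemma~\ref{equiv_lmm} now applies.\qed

\section{The real quotient sequence}
\label{R_sec}

We now use the notation of Sections~\ref{Rintro_subs} and~\ref{Rthm_subs}.
The quotients of $\cU$ from Section~\ref{C_sec} are distinguished by the superscript $\C$.

\subsection{The smooth structure of $\R\ov\cM_{0,\ell+1}$}
\label{Rstr_subs}

For a holomorphic function $h$, let $h^{\dagger}=\ov{h\circ\si}$, and call $h$ \textsf{real}
if $h^{\dagger}=h$.
Every germ $h$ at a fixed point of $\si$ is a linear combination of the real germs
$h+h^{\dagger}$ and $\mathrm{i}(h-h^{\dagger})$.
At $\cC\in B$, we can thus choose local equations $t_n$ of the boundary divisors of $M$,
one for each node $n$ of $\cC$, so that $t_{\si(n)}=t_n^{\dagger}$.
By~\ref{M1_it}, they can be completed to a chart on $M$ by real functions.
On $B$, $t_n$ is then a real coordinate if $n$ is real,
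and $t_n=\ov{t_{\si(n)}}$ is a complex coordinate otherwise.
It follows that the subspaces $D_{\ell;\vr}\subset B$ are submanifolds and intersect cleanly.
In type $D$, the normal bundle is the restriction of the complex normal bundle of the divisor in $M$.

At a node $n=\nod_{\vr}(\cC)$ of $\cC\in B$, we use the following frames.
\begin{enumerate}[label=$\bullet$,leftmargin=*]

\item In type $D$, we take a frame of marked points.

\item In type $E$, we take a frame $(z_{\ov{j}},z_j,z_k,z_{\ov{k}})$; this is possible for
any $j\in\vr^c$, since $v'=\si(v)$.
Then $x^{\dagger}=y$.

\item In type $H$, each of $v,v'$ contains a circle of real points.
We take $\si$-invariant sections through four distinct non-special real points, two on each circle.
Such a section is the zero set of a real function on $\cU$ that restricts to a local coordinate on the fiber.
Then $x^{\dagger}=x$ and $y^{\dagger}=y$.

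\end{enumerate}
In the last two cases, $t=xy$ is real.
Choose real functions $s=(s_1,\ldots,s_m)$ so that $(t,s)$, or $(t,t^{\dagger},s)$ in type $D$,
is a chart on $M$ centered at $\cC$.
In all cases, $(t,s)$ restricts to a chart on $B$ with values in $\bF\times\R^m$.

\begin{prp}\label{real_prp}
\begin{enumerate}[label=(\arabic*),leftmargin=*]

\item\label{smooth_it} The map $g:\wt{B}\to\cU|_B$ is a diffeomorphism over the complement of the nodes.

\item\label{node_it} If $n$ is a node of type $\star$, then $(x,y,s)\circ g$ lifts to
an open embedding of a neighborhood of $g^{-1}(n)$ into $N^{\star}\times\R^m$
which takes $g^{-1}(n)$ onto the core of $N^{\star}\times0$.

\end{enumerate}
\end{prp}

\begin{proof}
Let $\wt{M}=\ov\cM_{2\ell+2}$ and let $g^{\pm}:\wt{M}\to\cU$ drop $z_{\ell+1}^{\mp}$.
Consider
$$G=(g^+,g^-):\wt{M}\lra\cU\times_M\cU,\qquad
\Delta=\big\{(z,z):z~\hbox{is a special point}\big\}.$$
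By~\ref{M2_it}, the fiber of $g^+$ over $z\in\cC$ is $\cC$, with a sphere inserted if $z$ is special,
and $g^-$ contracts this sphere.
Thus, $G$ is bijective over the complement of the closed set $\Delta$,
and its fibers over $\Delta$ are the inserted spheres.
By~\ref{M3_it} and~\ref{M1_it}, the two copies of $f$ are transverse off $\Delta$.
The complement of $\Delta$ is therefore a complex manifold, and $G$ is biholomorphic over it.

The map $G$ intertwines $\si$ with the involution $(z^+,z^-)\mapsto(\si(z^-),\si(z^+))$,
whose fixed locus is the graph of $\si$ over $\cU|_B$.
Since no marked point is real, this graph meets $\Delta$ only at the real nodes.
Taking fixed loci, we find that the complement of the real nodes in $\cU|_B$ is a submanifold of $\cU$
over which $g$ is a diffeomorphism.
This gives~\ref{smooth_it}.
It also gives~\ref{node_it} in type $D$, because $\cU|_B$ is
$\{t^{\dagger}=\ov{xy},\,s\in\R^m\}$ in the chart $(x,y,t^{\dagger},s)$ of Lemma~\ref{node_lmm}.

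Let $n$ be real.
We work on the preimage under $G$ of a small invariant neighborhood of $(n,n)$ and
write $h^{\pm}$ for $h\circ g^{\pm}$.
By Lemma~\ref{node_lmm}, $x=u\,x_{ijk}$ near $n$, where $u$ is a unit and
$x_{ijk}$ comes from a frame of marked points.
The ratio $x_{ijk}^-/x_{ijk}^+$ is the cross ratio $x_{ij+}$ on the universal curve $g^+:\wt{M}\to\cU$.
Thus, $\la=[x^+,x^-]$ extends to a holomorphic map to $\C\P^1$,
which is an isomorphism on each inserted sphere.
Since $x^+y^+=x^-y^-$, the map $(\la,x^+,x^-,y^-,y^+,s)$ takes values in $\cN\times\C^m$, where
$$\cN=\big\{(\la,x^+,x^-,y^-,y^+)\in\C\P^1\times\C^4:(x^+,x^-),(y^-,y^+)\in\la\big\}$$
is a smooth threefold.
This map is injective: $(x^{\pm},y^{\pm},s)$ determines $G$, and $\la$ is injective on the fibers of $G$.
As $\dim_{\C}\wt{M}=m+3$, it is an open embedding.
It takes $G^{-1}(n,n)$ onto $\C\P^1\times0$.

It remains to take the fixed locus.
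Since $h^{\pm}\circ\si=\ov{(h^{\dagger})^{\mp}}$, the involution conjugates $s$ and sends
$([\la_0,\la_1],x^+,x^-,y^-,y^+)$ to
$$\big([\ov{\la_1},\ov{\la_0}],\ov{x^-},\ov{x^+},\ov{y^+},\ov{y^-}\big)~~\hbox{in type}~H,\qquad
\big([\ov{\la_0},\ov{\la_1}],\ov{y^-},\ov{y^+},\ov{x^+},\ov{x^-}\big)~~\hbox{in type}~E.$$
In type $H$, the fixed points in $\cN$ are $([\xi,\ov\xi],x,\ov{x},\ov{y},y)$ with $x,\ov{y}\in\R\xi$.
They form $N^H$.
In type $E$, they are $([r_0,r_1],x,\ov{y},\ov{x},y)$ with $r_0,r_1\in\R$ and $r_1x=r_0\ov{y}$.
They form $N^E$.
\end{proof}

The next statement is known \cite{Cey,Geo}, but it also follows quickly from the above.

\begin{crl}\label{orient_crl}
For every $\ell\ge2$, the manifold $\R\ov\cM_{0,\ell}$ and its submanifolds $D_{\ell;\vr}$
with $\ov\vr\neq\vr$ are orientable.
\end{crl}

\begin{proof}
For $\ell=2$, $B$ is one-dimensional.
If $B$ is oriented, so is the complement of the nodes in $\cU|_B$, since its fibers are Riemann surfaces.
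By Proposition~\ref{real_prp}, this is the complement of a closed submanifold of $\wt{B}$ of
codimension at least~2.
Thus, $\wt{B}$ is orientable, and the first claim follows by induction.
In type $D$, the normal bundle of $D_{\ell;\vr}$ is complex.
In type $E$, $\si$ exchanges the two factors of the divisor in~\ref{M1_it},
and so $D_{\ell;\vr}\approx\ov\cM_{\ell+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{R_thm}\ref{R1_it}}
\label{R1_subs}

We omit the subscript $\vr^*$ from $X$ and $q$.
The map $g$ induces a continuous surjection $X\to X^{\C}|_B$ of compact Hausdorff spaces.
Let $X^{\circ}\subset X$ be the preimage of the manifold $(X^{\C})^{\circ}|_B$.
A point of this manifold comes either from a collapsed tail or from a single non-nodal point of $\cU|_B$.
It has one preimage in $X$, by the definition of $X$ or by Proposition~\ref{real_prp}\ref{smooth_it},
respectively.
We thus obtain a homeomorphism
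\begin{equation}\label{circ_e}
X^{\circ}\approx(X^{\C})^{\circ}|_B.
\end{equation}
It gives $X^{\circ}$ a smooth structure, charts $(f,x_{ijk}):V_{ijk}|_B\to B\times\C\P^1$,
and smooth sections $\ze_j:B\to X^{\circ}$.

Let $Z\subset X^{\circ}$ be the union of these sections.
Since $q$ is a homeomorphism over $X-Z$, this set inherits a smooth structure from $\wt{B}$.
Over $X^{\circ}$, $q$ is the smooth map $q^{\C}\circ g$.
It is a diffeomorphism over $X^{\circ}-Z$ by Propositions~\ref{charts_prp}
and~\ref{real_prp}\ref{smooth_it}.
The two structures therefore agree on their overlap, $X$ is a smooth manifold, and $q$ is smooth.
For $\vr^*=0$, \eqref{circ_e} gives $X=B\times\C\P^1$.
For $\vr^*=\vr_{\max}$, $q$ is a diffeomorphism over all of $X^{\circ}$, and so $X=\wt{B}$.

If $\vr=[\ell^{\pm}]-\{i\}$, then $Y_{\vr^*;\vr}^{\bu}$ is empty for $\bu=+$ and is $\ze_i(B)$ otherwise.
Let $\vr\in\cA_{\ell}^{\R}$.
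Cut the curves $\cC\in D_{\ell;\vr}$ at $n=\nod_{\vr}(\cC)$ and $\si(n)$,
and write $\cC',\cC''$ for $\cC_{\vr}',\cC_{\vr}''$.
The sets $g(\wt{D}_{\vr}^{\bu})\cap\cC$ and their labels $\tau$ are
\begin{equation}\label{table_e}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|cc}
\vr&\bu=+&\tau&\bu=0&\tau&\bu=-&\tau\\ \hline
\cA_{\ell}^H&\cC'&0&\cC''&\vr&\cC''&\vr\\
\cA_{\ell}^E&\cC'&0&\{n\}&\vr&\cC''&\vr\\
\cA_{\ell;1}^D&\cC'&0&\cC''\cap\si(\cC'')&\vr&\si(\cC')&\ov\vr^c\\
\cA_{\ell;2}^D&\cC'\cap\si(\cC')&\ov\vr^c&\cC''&\vr&\cC''&\vr\\
\cA_{\ell;3}^D&\cC'\cap\si(\cC')&0&\cC''&\vr&\cC''&\vr
\end{array}
\end{equation}
To see this, note that the four sets $D_{\ell+1;\vr\cup J}$ cover the part of $\wt{B}$ over $D_{\ell;\vr}$.
On such a set, the value $z$ of $g$ lies in $\cC'$ if $+\in J$ and in $\cC''$ otherwise.
The same holds for $\si(z)$, with $-$ in place of $+$.
These two conditions define the entries of~\eqref{table_e}.
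Conversely, they determine $J$ if $z\neq n,\si(n)$.
Since $g$ is onto and $\wt{D}_{\vr}^{\bu}$ is compact, each listed subcurve lies in $g(\wt{D}_{\vr}^{\bu})$.
The entry $\{n\}$ is attained by inserting at $n$ a sphere that carries both new marked points.

Thus, $g(\wt{D}_{\vr}^{\bu})$ is a piece over $D_{\ell;\vr}$, except for the entry $\{n\}$.
The conclusions of Lemma~\ref{piece_lmm} hold for this entry as well:
$n$ is mapped to $\ze_j(\cC)$ with $j\in\vr^c$ if $\vr>\vr^*$, and it survives otherwise.
If $\tau>\vr^*$, we conclude that
\begin{equation}\label{section_e}
Y_{\vr^*;\vr}^{\bu}=\ze_j(D_{\ell;\vr})\qquad\forall\,j\in\tau^c.
\end{equation}
If $\tau\le\vr^*$, then $Y_{\vr^*;\vr}^{\bu}$ is a submanifold in $X^{\circ}$ by
Lemma~\ref{piece_lmm}\ref{large_it} and~\eqref{circ_e}.
It is a submanifold in $X-Z$ because $\wt{D}_{\vr}^{\bu}$ is a submanifold of $\wt{B}$.\qed

\subsection{Proof of Theorem~\ref{R_thm}\ref{R2_it}}
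\label{R2_subs}

Write $\pi=\pi_{\vr^*}$ and $Y=Y_{\vr^*-1;\vr^*}^0$.
The tails $\cC_{\vr^*}''$ are maximal among those collapsed in $X_{\vr^*-1}$.
By~\eqref{section_e}, the preimage of $Y$ in $\wt{B}$ is thus $\wt{D}_{\vr^*}''$, and
$$\bE\equiv\pi^{-1}(Y)=q_{\vr^*}\big(\wt{D}_{\vr^*}''\big)=Y_{\vr^*;\vr^*}^0\cup Y_{\vr^*;\vr^*}^-.$$
The map $\pi$ is injective off $\bE$.
The argument in~\ref{B1_it} shows that it is a diffeomorphism over the complement of $Y$
(and everywhere if $\vr^*\notin\cA_{\ell}^{\R}$).

Let $\vr^*$ be of type $\star$, $p$ be the point of $Y$ over $\cC\in D_{\ell;\vr^*}$,
and $n=\nod_{\vr^*}(\cC)$.
Take a frame at $n$ and a chart $(t,s)$ as in Section~\ref{Rstr_subs}.
By~\ref{B2_it} and~\eqref{circ_e}, $(t,x,s)$ is a chart for $Y$ centered at $p$.
The fiber of $\pi$ over $p$ is
$$\pi^{-1}(p)=\big(v'-\{n\}\big)\sqcup g^{-1}(n).$$
By~\ref{B3_it}, the chart $(t,w,s)$ takes the first part onto $0\times\C\times0$,
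and $x\circ\pi=tw$ in it.
The second part is disjoint from $Z$.
Proposition~\ref{real_prp}\ref{node_it} thus embeds a neighborhood of it into
$N^{\star}\times\R^m$ and takes it onto the core.
The two maps are related by $(t,w)=(xy,1/y)$, and so they combine into a local diffeomorphism $\Phi$
to $\BL^{\star}\times\R^m$ that lifts $(t,x,s)\circ\pi$.
Since $\beta^{-1}(0)$ is the disjoint union of $0\times\C$ and the core,
Lemma~\ref{recog_lmm} shows that $\pi$ is isomorphic to $\beta\times\id$ over a neighborhood of $p$.

In types $D$ and $E$, the charts must also be compatible.
Fix $i\in\vr^*$ and $j\notin\vr^*$, with $i=\ov{j}$ in type~$E$.
Use only frames with $(a,b)=(z_i,z_j)$, so that $x=x_{ijk}$ for some $k$,
and take the domain of the chart inside $V_{ijk}$.
On the overlap of two such charts,
\begin{equation}\label{overlap_e}
t'=h_1t,\qquad x'=h_2x
\end{equation}
for nowhere zero smooth functions $h_1,h_2$ on the base, with values in $\bF$ and $\C$.
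The first relation holds because $t$ and $t'$ are local equations of the same divisor in $M$.
The second holds, with $h_2=x'\circ z_k$, because $x$ and $x'$ are coordinates on the same component
with the same zero and pole.
Thus, the charts are compatible, and $\pi$ is a blowup of the stated type.

Finally, let $\vr^*\in\cA_{\ell;1}^D$ and $\vr=\ov{\vr^*}^c\supsetneq\vr^*$.
Then $D_{\ell;\vr}=D_{\ell;\vr^*}$.
By~\eqref{section_e}, the subspaces $Y_{\vr^*;\vr}^0=Y_{\vr^*;\vr^*}^-$ and $Y$ are the images of
$D_{\ell;\vr^*}$ under the respective sections $\ze_j$ with $j\in\vr^c$.
The first lies in $Y_{\vr^*;\vr^*}^0$, because the collapsed tail $\cC_{\vr}''$ meets the piece with
label $\vr^*$.
This gives the last claim.\qed

\begin{rmk}
In~\cite{CZ}, complex blowups are also described by \textsf{co-holomorphic} atlases,
in which $(t',x')$ is holomorphic in $(t,x)$ for fixed $s$.
Our atlas in type $D$ is compatible with such an atlas.
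Let $r$ be the retraction of a tubular neighborhood of $D_{\ell;\vr^*}$ in $B$.
The functions $h_1$ and $h_2$ are the transition functions of two complex line bundles
on this neighborhood, and these bundles are pullbacks by $r$.
After shrinking the charts and multiplying $t$ and $x$ by nowhere zero smooth functions on the base,
we may thus assume that $h_1$ and $h_2$ factor through $r$.
Once $s$ is replaced by $s\circ r$, the overlap maps~\eqref{overlap_e} are complex linear for fixed $s$.
\end{rmk}

\subsection{Proof of Theorem~\ref{R_thm}\ref{R3_it}}
\label{R3_subs}

Orient $B$.
For $\vr\in\cA_{\ell}^{\R}-\cA_{\ell}^H$, also orient $D_{\ell;\vr}$ and $\wt{D}_{\vr}^{\bu}$.
This is possible by Corollary~\ref{orient_crl}, since neither $\vr$ nor $\vr\cup J$ equals its conjugate.
In characteristic~2, the orientations below are to be ignored.
If $\vr=[\ell^{\pm}]-\{i\}$, both submanifolds are empty or are the sections $\ze_i(B)$,
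which $\pi$ identifies.

Let $\vr\in\cA_{\ell}^{\R}$.
By~\eqref{table_e}, every pair $(\vr,\bu)$ with label $\tau=\vr^*$ is listed in~\eqref{excl_e}.
For the other pairs, either $\tau>\vr^*$ or $\tau\le\vr^*-1$.
In the first case, both submanifolds are sections over $D_{\ell;\vr}$ by~\eqref{section_e}.
They inherit its orientation, and $\pi$ identifies them.

In the second case, let $q$ be either of $q_{\vr^*}$ and $q_{\vr^*-1}$, and $Y'=q(\wt{D}_{\vr}^{\bu})$.
The map $q:\wt{D}_{\vr}^{\bu}\to Y'$ is a diffeomorphism over $Y'-Z$.
By Lemma~\ref{piece_lmm}\ref{large_it}, $Y'\cap Z$ is a finite union of closed submanifolds of $Y'$ of
codimension~2.
The orientation induced on $Y'-Z$ therefore extends over $Y'$, and $q$ has degree one onto $Y'$.
Thus,
$$\pi_*\big[Y_{\vr^*;\vr}^{\bu}\big]=\pi_*(q_{\vr^*})_*\big[\wt{D}_{\vr}^{\bu}\big]
=(q_{\vr^*-1})_*\big[\wt{D}_{\vr}^{\bu}\big]=\big[Y_{\vr^*-1;\vr}^{\bu}\big].$$

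For the last claim, let $\vr>\vr^*$ and $j\in\vr^c$.
By~\eqref{section_e}, $Y_{\vr^*;\vr}^0$ and $Y_{\vr^*-1;\vr}^0$ are the images of $D_{\ell;\vr}$ under
the respective sections $\ze_j$.
The blowup locus $Y$ is $\ze_j(D_{\ell;\vr^*})$ if $j\notin\vr^*$.
Otherwise, it is disjoint from $\ze_j(B)$, since $z_j\notin\cC_{\vr^*}''$.
The section $\ze_j$ of $X_{\vr^*}$ lies in $X_{\vr^*}^{\circ}$, where $\bE$ is the submanifold
$\{t=0\}$ in the charts $(t,w,s)$.
Since $D_{\ell;\vr}$ and $D_{\ell;\vr^*}$ intersect cleanly, Lemma~\ref{equiv_lmm} gives
the $\pi$-equivalence.\qed

\end{document}
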